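\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\X}{\mathcal X}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\CP}{\mathbb{CP}^2}
\newcommand{\p}{\partial}

\title{\large\bf A short proof of Zhang's bound on algebraic limit cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent The algebraic version of the $16$th Hilbert problem asks how many
algebraic limit cycles a real planar polynomial vector field of degree $m$ can
have. In [J.~Differential Equations 251 (2011), 1778--1789] Zhang answered it
when the invariant algebraic curves, together with the line at infinity, are
nodal: the maximum is $1+(m-1)(m-2)/2$ for even $m$ and $(m-1)(m-2)/2$ for odd
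$m$. His proof rests on a theorem of Cerveau and Lins Neto about holomorphic
foliations.

We give a direct proof. Liouville's theorem, applied to the quotient of the
vector field by a Hamiltonian one, shows that the curves carrying limit cycles
have total degree at most $m$. Harnack's theorem does the rest. The same
method gives the exact bound in the non--dicritical case.

\medskip
\noindent{\bf Key words and phrases:} polynomial vector fields, algebraic
limit cycles, nodal curves, Harnack's theorem.
\end{abstract}

\section{Introduction and statement of the main results}\label{s1}

The first part of the $16$th Hilbert problem concerns the ovals of real
algebraic curves, and the second the limit cycles of polynomial vector fields.
The two meet in the following question, studied by Llibre, Ram\'irez and
Sadovskaia \cite{LRS}.

\medskip
\noindent{\bf Problem.} {\it How many algebraic limit cycles can a real planar
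polynomial vector field of degree $m$ have?}
\medskip

Let
\begin{equation}\label{e1}
\X=p\,\p_x+q\,\p_y,\qquad p,q\in\R[x,y],\qquad m=\max\{\deg p,\deg q\}\ge1 .
\end{equation}
A nonconstant polynomial $f\in\C[x,y]$, or the curve $f=0$, is {\it invariant}
if $\X f=Kf$ for some polynomial $K$. A {\it limit cycle} is an isolated
periodic orbit, and it is {\it algebraic} if it lies on an invariant algebraic
curve. We write $L_\infty$ for the line at infinity of $\CP$, and we put
\[
M(n)=\begin{cases}
1+(n-1)(n-2)/2,& n \text{ even},\\
(n-1)(n-2)/2,& n \text{ odd}.
\end{cases}
\]

It was shown in \cite{LRS} that the answer is $M(m)$ when the irreducible
invariant curves are nonsingular and in general position. Some hypothesis is
needed for this bound, since $M(3)=1$ and there are cubic systems with two
algebraic limit cycles \cite{LZ}. Zhang \cite{Zh} extended the result to {\it
nodal} curves, that is, to curves which have just two branches, smooth and
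transversal, at each singular point. As in \cite{Zh}, reducible curves and the
line at infinity are taken into account.

\begin{theorem}[Zhang]\label{t1}
Consider the vector fields \eqref{e1} of degree $m$ for which the union of any
invariant algebraic curve with $L_\infty$ is a nodal curve of $\CP$.
\begin{itemize}
\item[$(a)$] Each of them has at most $M(m)$ algebraic limit cycles.
\item[$(b)$] Some of them have exactly $M(m)$ algebraic limit cycles.
\end{itemize}
\end{theorem}

The proof in \cite{Zh} quotes the theorem of Cerveau and Lins Neto \cite{CL}:
a nodal invariant curve of a foliation of degree $m$ on $\CP$ has degree at
most $m+2$, and equality forces the foliation to be logarithmic. The
inequality comes from an index formula for the Euler characteristic of the
curve. The case of equality needs a further argument, for instance Deligne's
theorem on logarithmic forms (see \cite{Ce}). One then distinguishes cases
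according to the degree and the number of components, and maximizes the number
of ovals with a lemma of \cite{LRS}.

Our purpose is to give a proof which uses none of this. Along an invariant
curve $f=0$ the field $\X$ is a multiple of the Hamiltonian field of $f$. If
$\deg f>m$, an elementary estimate shows that the factor is bounded, so it is
constant on each component. If every component contains a limit cycle, these
constants are real, and they give a first integral near the cycle, which is
absurd. Hence $\deg f\le m$, and Harnack's inequality gives $(a)$. For $(b)$
we use Christopher's system \cite{Ch}, as \cite{LRS,Zh} do, and we add a proof
that it can be chosen to satisfy the nodal hypothesis.

Several ingredients have earlier sources. Comparison with the Hamiltonian
field underlies the degree bounds of Carnicer \cite{Ca} and Brunella
\cite{Br}; the orders of our factor are the terms of the GSV index used in
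\cite{Br}. Tsygvintsev \cite{Ts} also obtains degree bounds on the Riemann
surface of the curve, through the genus formula. The normal form \eqref{e3}
below is the one found in \cite{CL} and, for generic curves, by Kooij and
Christopher \cite{KC}. That it excludes limit cycles when all its terms are
real is an easy case of a recent theorem of Barreira and Valls
\cite[Theorem 1.3]{BV}. We rely on none of these results.

The method also applies to the second theorem of \cite{Zh}. The field $\X$
defines a holomorphic foliation of $\CP$. An invariant algebraic curve is {\it
non--dicritical} if only finitely many invariant analytic branches of this
foliation pass through each point of its closure in $\CP$.

\begin{theorem}\label{t2}
If all invariant algebraic curves of a vector field \eqref{e1} of degree $m$
are non--dicritical, then it has at most $M(m)$ algebraic limit cycles. This
bound is attained.
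\end{theorem}

In \cite[Theorem 2]{Zh} the field is written as $(p+xr)\p_x+(q+yr)\p_y$, with
$p,q,r$ of degree at most $m$. The bounds given there are $m(m-1)/2$ for
$r\equiv0$ and $m(m+1)/2$ for $r\not\equiv0$, each increased by $1$ when $m$
is even. Theorem \ref{t2} improves them to $M(m)$ and $M(m+1)$ respectively.
For $r\equiv0$ this is the bound conjectured in \cite{Zh}.

Section \ref{s2} bounds the degree of the curves carrying limit cycles, and
Section \ref{s3} deduces the two theorems. The appendix contains a blow--up
argument, needed only for Theorem \ref{t2}, and the classical proof of
Harnack's inequality.

\section{Upper bound on the degree of curves carrying limit cycles}\label{s2}

Recall that the irreducible factors of an invariant polynomial are invariant.
Also, $\X$ vanishes at the singular points of a reduced invariant curve,
because the local flow preserves the curve and hence its finite singular set.

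Let $\gamma$ be an algebraic limit cycle. Some irreducible invariant
$g\in\C[x,y]$ vanishes at a point of $\gamma$, and therefore on all of
$\gamma$, since $\dot g=Kg$. As $g$ and its conjugate have infinitely many
common zeros, they are proportional, and we take $g$ real. We call $g=0$ the
{\it carrier} of $\gamma$. Its degree is at least $2$.

Let $f_1=0,\ldots,f_k=0$ be distinct carriers, and put
\[
f=f_1\cdots f_k,\qquad n=\deg f,\qquad S=\{f=0\}\subset\C^2,\qquad
\X_f=-f_y\,\p_x+f_x\,\p_y .
\]
Since $\X$ has no zero on a limit cycle, every limit cycle in $S$ consists of
smooth points of $S$. In particular it meets only one component. At the smooth
points of $S$ both $\X$ and $\X_f$ are tangent to $S$, and $\X_f\ne0$. So at
these points
\begin{equation}\label{e2}
\X=h\,\X_f ,
\end{equation}
where $h$ is a rational function on each component of $S$.

\begin{lemma}\label{l1}
If $n>m$, then $h$ is unbounded.
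\end{lemma}

\begin{proof}
Suppose that $h$ is bounded. Then it has no pole on the compact Riemann
surface of the irreducible curve $f_i=0$, so by Liouville's theorem it is a
constant $c_i$ there. Evaluating \eqref{e2} at a point of a limit cycle shows
that $c_i$ is real and nonzero. We claim that
\begin{equation}\label{e3}
\X=\sum_{i=1}^k c_i\,\frac{f}{f_i}\,\X_{f_i}.
\end{equation}
Indeed, both sides equal $c_i\X_f$ on $f_i=0$. So the components of their
difference are divisible by $f$, and they vanish because their degree is less
than $n$.

By \eqref{e3}, $\X$ annihilates $\sum c_i\log|f_i|$ on $\R^2\setminus S$.
Hence, near a limit cycle $\gamma$ on $f_1=0$,
\[
I=f_1\prod_{i\ge2}|f_i|^{c_i/c_1}
\]
is a smooth first integral, and $\nabla I\ne0$ on $\gamma$. Thus $I$ is a
coordinate on a transversal to $\gamma$, and the return map preserves it. All
orbits near $\gamma$ are therefore periodic, a contradiction.
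\end{proof}

\begin{proposition}\label{p1}
If $S\cup L_\infty$ is nodal, then $n\le m$.
\end{proposition}

\begin{proof}
Suppose that $n>m$. The function $|h|=\|\X\|/\|\nabla f\|$ is continuous on
the smooth part of $S$. We bound it near the nodes and near infinity; $c$
denotes a positive constant.

At a node $z_0\in S$ the Hessian of $f$ is nondegenerate, so $\|\nabla
f(z)\|\ge c\|z-z_0\|$ near $z_0$. On the other hand $\X(z_0)=0$, so
$\|\X(z)\|=O(\|z-z_0\|)$.

Since $S$ meets $L_\infty$ transversally, the homogeneous part of $f$ of
degree $n$ has no repeated factor, and its gradient vanishes only at the
origin. So $\|\nabla f(z)\|\ge c\|z\|^{n-1}$ for large $z\in\C^2$. On the
other hand $\|\X(z)\|=O(\|z\|^m)$, and $m\le n-1$.

Hence $h$ is bounded, contrary to Lemma \ref{l1}.
\end{proof}

The analogous statement for Theorem \ref{t2} also follows from Lemma
\ref{l1}. It is proved in the appendix.

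\begin{proposition}\label{p2}
If $S$ is non--dicritical, then $n\le m$.
\end{proposition}

\section{Proof of the main results}\label{s3}

An {\it oval} of a real polynomial $g$ is a simple closed curve in $\R^2$ on
which $g=0$ and $\nabla g\neq0$.

\begin{theorem}[Harnack]\label{tH}
A real polynomial of degree $n$ which is irreducible over $\C$ has at most
$M(n)$ ovals. For each $n\ge2$ there is a real polynomial of degree $n$ with
$M(n)$ ovals.
\end{theorem}

The proof of the inequality is recalled in the appendix. Examples with all
these ovals in the affine plane are given by Harnack's construction \cite{Ha}
for odd $n$, and by Hilbert's construction from two ellipses \cite{Hi} for
even $n$; see also \cite{Wi}.

The following classical local fact (see \cite{Se} or \cite[Chapter 1]{Br2})
serves only to check that our examples satisfy the hypotheses of the theorems.

\begin{theorem}[Briot and Bouquet]\label{tB}
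Suppose that at a zero of a holomorphic vector field on a surface the two
eigenvalues are nonzero and their quotient is not in $\mathbb Q$. Then exactly
two invariant analytic branches pass through this point, and they are smooth
and transversal.
\end{theorem}

\subsection{Proof of Theorem \ref{t1}}

\noindent$(a)$ For $i,j\ge2$ the definition of $M$ gives
\[
M(i+1)-M(i)\ge i-2\ge0,\qquad M(i+j)-M(i)-M(j)\ge ij-3>0 .
\]
Take any nonempty finite set of algebraic limit cycles, and let
$n_1,\ldots,n_k\ge2$ be the degrees of their distinct carriers. Each cycle is
an oval of its carrier. By Theorem \ref{tH} and Proposition \ref{p1}, the
number of these cycles is at most
\[
M(n_1)+\cdots+M(n_k)\le M(n_1+\cdots+n_k)\le M(m).
\]

\noindent$(b)$ For $m=1$ we have $M(1)=0$, and we take $\dot x=x$, $\dot
y=\sqrt2\,y$, whose invariant polynomials are monomials.

For $m\ge2$ take a real polynomial $g$ of degree $m$ with $M(m)$ ovals, and
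translate it so that they lie in $y>0$. Ovals persist under small changes of
the coefficients. So we may assume that the closure $C\subset\CP$ of $g=0$ is
nonsingular and meets $\{y=0\}\cup L_\infty$ in $2m$ distinct points. For
$a\in\R$ consider Christopher's system
\begin{equation}\label{e4}
\dot x=ag-yg_y,\qquad \dot y=g+yg_x .
\end{equation}
It has degree exactly $m$, because the part of degree $m+1$ of $x\dot y-y\dot
x$ is $(x+(m-a)y)g_m\neq0$, where $g_m$ is the leading form of $g$. Moreover
$\dot g=Kg$ with $K=ag_x+g_y$.

\smallskip
\noindent{\it The ovals are limit cycles.} On $g=0$ the field is $y\X_g$, so
each oval $\gamma$ is a periodic orbit. Taking $g$ as a coordinate on a
transversal, we see that the return map has derivative $\exp\oint_\gamma
K\,dt$ at $\gamma$. This is not $1$, since by Green's formula
\[
\oint_\gamma K\,dt=\oint_\gamma\frac{a\,dy-dx}{y}
=\pm\iint_{\operatorname{int}\gamma}\frac{dx\,dy}{y^2}\ne0 .
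\]

\noindent{\it For suitable $a$ there is no other invariant curve.} The zeros
of \eqref{e4} on $g=0$ are the $m$ points where $y=0$. There $g_x\neq0$, and
the Jacobian matrix
\[
\begin{pmatrix} ag_x&(a-1)g_y\\ g_x&g_x+g_y\end{pmatrix}
\]
has eigenvalues $ag_x+g_y$ and $g_x$, with quotient $a+g_y/g_x$. At infinity
put $u=x/y$, $v=1/y$, $G=v^mg(u/v,1/v)$ and $w=e^uG$. The foliation is defined
by
\begin{equation}\label{e5}
\frac{dg}{g}+\frac{dx-a\,dy}{y}=\frac{dw}{w}-(m+u-a)\frac{dv}{v}.
\end{equation}
At each of the $m$ points $(u_0,0)$ of $C\cap L_\infty$, the functions $v,w$
are local coordinates and the foliation is generated by
$v\p_v+(m+u-a)w\p_w$. The quotient of the eigenvalues is $m+u_0-a$. Choose $a$
outside a countable set, so that none of these $2m$ quotients is rational.

Suppose that $D\ne C,L_\infty$ is an irreducible invariant curve in $\CP$. It
can meet $C$ only at these $2m$ points. By Theorem \ref{tB} it avoids those at
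infinity, where the two branches are $C$ and $L_\infty$, and its intersection
number with $C$ at each of the other $m$ is at most $1$. By B\'ezout's theorem
$D$ is a line through all these $m$ points, so it is $y=0$. But this line is
not invariant, since $\dot y=g$ on it.

Thus $g=0$ is the only invariant algebraic curve of \eqref{e4}, the curve
$C\cup L_\infty$ is nodal, and there are exactly $M(m)$ algebraic limit
cycles. \qed

\medskip
The first integral in Lemma \ref{l1} clarifies two points in \cite{Zh}. For
$m=3$, two ellipses have total degree $m+1$ and more than $M(3)$ ovals. So
counting ovals does not by itself dispose of the extremal case of \cite{CL},
whereas Lemma \ref{l1} does. Also, the logarithmic example with real residues
in the proof of \cite[Theorem 1$(b)$]{Zh} has such a first integral near its
ovals, so these are not limit cycles. This is why we have checked the
hypothesis for \eqref{e4}.

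\subsection{Proof of Theorem \ref{t2}}

The bound follows as in Theorem \ref{t1}$(a)$, with Proposition \ref{p2} in
place of Proposition \ref{p1}. By Theorem \ref{tB}, the invariant curves of
the examples above are non--dicritical, so the bound is attained.

The examples can also be taken with $L_\infty$ non--dicritical. For $m=1$ this
is already so. For $m\ge2$ the only singular point on $L_\infty\setminus C$ is
$(u,v)=(a-m,0)$. By \eqref{e5} the quotient of its eigenvalues is
$1+(G_u/G)(a-m,0)$. This is a nonconstant rational function of $a$, so it
suffices to discard countably many more values of $a$. \qed

\section{Appendix}\label{s4}

\subsection{Proof of Proposition \ref{p2}}

Suppose that $n>m$, and consider the form $\Omega=(q\,dx-p\,dy)/f$, which
defines the foliation. By \eqref{e2} its residue along $S$ is $h$. In the
coordinates $u=x/y$, $v=1/y$ the functions $\tilde p=v^mp$, $\tilde q=v^mq$
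and $\tilde f=v^nf$ are polynomials, and
\[
\Omega=\frac{v^{n-m-1}}{\tilde f}
\Big(\tilde q\,du+(\tilde p-u\tilde q)\frac{dv}{v}\Big).
\]
So if $\Omega$ has a pole along $L_\infty$, the pole is simple and $L_\infty$
is invariant by the foliation. Thus $\Omega$ has simple poles, along an
invariant curve $P\supset S$.

We use the following observation. If a form has at most simple poles, along an
invariant curve with normal crossings, then in local coordinates adapted to
this curve it reads
\begin{equation}\label{e6}
\alpha\,\frac{d\xi}{\xi}+\beta\,\frac{d\eta}{\eta},\qquad
\alpha,\beta\ \text{holomorphic}.
\end{equation}
Indeed, if $\xi=0$ is invariant, then $\xi$ divides the coefficient of $d\eta$
in any holomorphic form defining the foliation, and likewise for $\eta=0$. In
particular the residue $\alpha|_{\xi=0}$ is holomorphic.

Fix a point $z$ in the closure of $S$. Let $\pi$ be a sequence of blow--ups
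over $z$ after which the total transform of $P$ has normal crossings near
$\pi^{-1}(z)$. Each exceptional curve $E_i$ is invariant. Otherwise the leaves
through its generic points would project to infinitely many invariant branches
through $z$.

We claim that $\pi^*\Omega$ has at most simple poles. Cerveau \cite{Ce}
derives this from an inequality of Camacho, Lins Neto and Sad. Here we use
instead the standard negativity argument of surface theory. Let
$a_i+1\in\mathbb Z$ be the order of the pole of $\pi^*\Omega$ along $E_i$, and
put $A=\sum a_iE_i$. If $s$ is a local meromorphic equation of $A$, then
$s\,\pi^*\Omega$ has the form \eqref{e6}, with a pole of order exactly one
along each $E_i$. Its residue on $E_i$ is holomorphic and not identically
zero, and it is multiplied by the same unit as $s$ when $s$ is changed. These
residues therefore form a nonzero holomorphic section of $\mathcal
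O(A)|_{E_i}$, whence $A\cdot E_i\ge0$. Write $A=A^+-A^-$, with $A^\pm$
effective and without common components. Then
\[
A^+\cdot A^+=A\cdot A^++A^-\cdot A^+\ge0 .
\]
The intersection form on the exceptional curves is negative definite, because
the total transforms of the successive exceptional lines are an orthogonal
basis with squares $-1$. Hence $A^+=0$, which is the claim.

So $\pi^*\Omega$ itself has the form \eqref{e6}, and its residue along the
strict transform of $S$ is holomorphic near $\pi^{-1}(z)$. Thus $h$ is bounded
near $z$. By compactness $h$ is bounded, contrary to Lemma \ref{l1}. \qed

\medskip
When $P$ is nodal, \eqref{e6} applies directly, with no blow--up and no
assumption on dicritical points. Hence, if $L_\infty$ is not invariant by the
foliation, Theorem \ref{t1}$(a)$ holds as soon as the projective closures of
the invariant curves are nodal.

\subsection{Proof of the inequality in Theorem \ref{tH}}

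This is Harnack's argument. The case $n\le2$ is clear. Let $n\ge3$ and
$N=1+(n-1)(n-2)/2$, and suppose that $g$ has more than $M(n)$ ovals. Choose
$N$ of them. The curve has infinitely many real points off these ovals: for
even $n$ there is a further oval, and for odd $n$ the real curve is unbounded.
Mark $n-3$ such points, and one point on each chosen oval. As
$N+n-3=n(n-1)/2-1$, some nonzero real polynomial of degree at most $n-2$
vanishes at all the marked points. It is prime to $g$, and on each oval it has
an even number of zeros, counted with multiplicity. So the two curves have at
least $2N+n-3=n(n-2)+1$ intersections, contrary to B\'ezout's theorem. \qed

\end{document}
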